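\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sN}{\widetilde{N}}
\newcommand{\mg}{\mu_{\tilde g}}
\newcommand{\mt}{\widetilde{m}_1}

\begin{document}
\title{Baryon Asymmetry from Supersymmetric Leptogenesis\\
at Second Order in the Gauge and Top Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Thermal leptogenesis in the minimal supersymmetric standard model has so
far been treated completely only at leading order. We compute the $(B-L)$
asymmetry through second order in the gauge and top Yukawa couplings, for
hierarchical right-handed neutrinos and strong wash-out. At this order the
$CP$ violating correlator factorizes into two-point functions, also at
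finite temperature. The width and the $CP$ asymmetry of the heavy
(s)neutrinos therefore acquire a common correction factor, which we
calculate, and the lepton chemical potential towards which the plasma
relaxes is not corrected at all. We also derive the susceptibilities and
the equation of state to the same order and obtain the final asymmetry in
closed form. For a neutrino mass near $10^{10}\,$GeV it is about $10\%$
below the leading order value. We apply the result to a mass pattern
motivated by SO(10) unification.
\end{abstract}

\section{Introduction}
The microwave background fixes the baryon number per entropy of the
universe to \cite{planck}
\begin{equation}
Y_B=\frac{n_B}{s}\simeq 8.7\cdot10^{-11}\;,\label{obs}
\end{equation}
with an error of about one per cent. Leptogenesis \cite{fy} traces this
number back to the decays of heavy Majorana neutrinos. In supersymmetric
theories the prediction is much less accurate than the measurement.

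The $CP$ asymmetries of the supersymmetric see-saw model were computed in
ref.~\cite{crv}. Pl\"umacher \cite{plu} set up a network of Boltzmann
equations for the minimal supersymmetric standard model (MSSM) with
right-handed neutrinos, and found that an SO(10) pattern of masses gives
an asymmetry of the right size. His network contains scatterings off top
quarks and squarks, but neither the virtual corrections of the same order
nor the corresponding gauge processes. Its rates depend on an infrared
regulator. Giudice et al.\ \cite{giu} later included thermal masses and
corrected the subtraction of on-shell states. Fong et al.\ \cite{fong}
worked out the chemical equilibrium in the presence of the $R$ symmetry of
the hot MSSM. To our knowledge these are still the most complete
treatments, and none of them contains all terms of any order beyond the
leading one.

More is known without supersymmetry. Let $g$ stand for a gauge coupling or
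the top Yukawa coupling. The neutrino production rate in the Standard
Model is known at order $g^2$ \cite{sls,ls,laine}, and so are the wash-out
rate and the susceptibilities \cite{bl,bs1}. B\"odeker and Sangel
\cite{bs2} expressed the $CP$ violating rate through a three-point
function and evaluated it to three loops at zero temperature. Its leading
thermal corrections were studied in ref.~\cite{bbv}.

In this paper we use the methods of these works to obtain all ingredients
of supersymmetric leptogenesis at order $g^2$. In section \ref{model} we
show that the three-loop diagrams which are hardest in the Standard Model
cancel in the MSSM, and we give the rates and susceptibilities. In section
\ref{results} we derive the kinetic equations, show that their stationary
point is free of corrections, and solve them for strong wash-out. The main
result is eq.~(\ref{main}). Section \ref{so10} returns to the SO(10)
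pattern of ref.~\cite{plu}.

Appendix \ref{appA} relates the rates to spectral functions, which are
computed in appendix \ref{appB}. The susceptibilities are derived in
appendix \ref{appC}, and appendix \ref{appD} treats the spectator
processes.

\section{The model\label{model}}
\subsection{The effective superpotential}
Let $N$ be the superfield of the lightest right-handed neutrino, with mass
$M_1\ll M_2,M_3$. Below $M_2$ the relevant superpotential is
\begin{equation}
\mathcal W=\tfrac12M_1N^2+\lambda_\alpha NO_\alpha
+\tfrac12\kappa_{\alpha\beta}O_\alpha O_\beta+y_t\,H_2\epsilon Q_3U_3^c\;,
\qquad O_\alpha=H_2\epsilon L_\alpha\;.\label{W}
\end{equation}
At tree level $\lambda_\alpha=(\lambda_\nu)_{\alpha1}$ and
$\kappa_{\alpha\beta}=-\sum_{j>1}(\lambda_\nu)_{\alpha j}
(\lambda_\nu)_{\beta j}/M_j$, where $\lambda_\nu$ is the neutrino Yukawa
matrix. The components of the composite superfield $O$ are denoted by
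$\phi$, $\psi$ and $F$. All couplings are $\overline{\rm DR}$ couplings at
the scale $\bar\mu=M_1$, and $g_1$ is the hypercharge coupling in the
normalization $\cY_{H_2}=1/2$.

We work at orders $\lambda^2$ and $\lambda^2\kappa$. This leaves out the
wash-out by off-shell $\Delta L=2$ scatterings, which is negligible for
$M_1\ll10^{13}\,$GeV. Soft terms and the $\mu$ term are irrelevant at
$T\sim M_1$. The other Yukawa couplings are neglected in loops, as is
appropriate for moderate $\tan\beta$. They still enter as spectator
processes, each taken to be either fast or slow compared with the
expansion.

With $|\lambda|^2=\sum_\alpha|\lambda_\alpha|^2$ and
$I_\alpha=\im[\lambda_\alpha(\kappa^*\lambda)_\alpha]$, the lowest order
width, branching ratios and $CP$ asymmetries are
\begin{equation}
\Gamma_0=\frac{|\lambda|^2M_1}{4\pi}\;,\qquad
p_\alpha=\frac{|\lambda_\alpha|^2}{|\lambda|^2}\;,\qquad
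\ve^0_\alpha=\frac{3M_1}{8\pi}\frac{I_\alpha}{|\lambda|^2}\;.\label{tree}
\end{equation}
The sum $\ve^0=\sum_\alpha\ve^0_\alpha$ is the hierarchical limit of the
asymmetry of refs.~\cite{crv,plu}. We also use $z=M_1/T$ and
$\mt=|\lambda|^2v_2^2/M_1$, with $v_2=174\,{\rm GeV}\cdot\sin\beta$.

\subsection{Factorization of the $CP$ violating correlator\label{fact}}
At order $\lambda^2\kappa$ the plasma enters only through the MSSM
correlator of two components of $\bar O$ with the $\kappa$ vertex, and
through its conjugate \cite{bs2}. We claim that through order $g^2$
\begin{equation}
\Big\langle\bar O_\alpha(x_1)\,\bar O_\beta(x_2)\,
[O_\gamma O_\delta]_F(x)\Big\rangle
=\frac32\,\Big\langle\bar O_\alpha(x_1)\,\bar O_\beta(x_2)\,
[O_\gamma O_\delta]_F(x)\Big\rangle_{\rm Gauss}\;.\label{factor}
\end{equation}
Here $\bar O$ stands for any of its components. The right-hand side is
evaluated by Wick's theorem, as if $\phi$, $\psi$ and $F$ were elementary
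fields with their full two-point functions as propagators. The identity
holds in imaginary time at any temperature, order by order in the
couplings.

To prove it, use the Wess--Zumino gauge and keep all auxiliary fields. The
vertex at $x$ contains two lepton and two Higgs fields and none of their
conjugates. Hence every diagram has one lepton line and one Higgs line
running from $x$ to $x_1$, and another such pair running to $x_2$. For
each assignment of lines we write the vertex as the $F$ component of a
product of two bilinear superfields $H_2^aL^b$, one for each loop.

At order $y_t^2$ the quark multiplets close into a self-energy on a single
Higgs line. Thus the only diagrams which connect the two loops are those
in which one gauge boson, gaugino or $D$ field is exchanged. Such a
diagram contains as a factor the free correlator
\begin{equation}
\Big\langle\bar O(x_1)\;j^A(x')\;(H_2^aL^b)(x)\Big\rangle_0
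=(T_H^A)^a{}_c\,\epsilon^{cb}\,u_H+(T_L^A)^b{}_c\,\epsilon^{ac}\,u_L\;,
\label{furry}
\end{equation}
where $j^A$ is the source of the exchanged field. The functions $u_H$ and
$u_L$ of $x_1,x',x$ describe emission from the Higgs and the lepton line.

Now $H_2$ and $L$ are both massless chiral multiplets and obey the same
thermal boundary conditions. Exchanging their names leaves the free
propagators unchanged, and also every component of their product.
Therefore $u_H=u_L$. The expression (\ref{furry}) is then proportional to
the gauge variation of the invariant tensor $\epsilon^{ab}$, so it
vanishes. This is a version of Furry's theorem.

In the remaining diagrams each loop is corrected separately. It is a gauge
singlet, so that $\langle\bar O\,H_2^aL^b\rangle=\frac12\epsilon^{ab}
\langle\bar O\,O\rangle$. The vertex carries the tensor
$\epsilon_{ab}\epsilon_{cd}$, and the two ways of pairing Higgs fields
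with leptons give
\begin{equation}
\tfrac14\,\epsilon_{ab}\epsilon_{cd}
\big(\epsilon^{ab}\epsilon^{cd}+\epsilon^{cb}\epsilon^{ad}\big)
=1+\tfrac12\;.
\end{equation}
This proves eq.~(\ref{factor}). The argument fails in the Standard Model,
where the lepton and the Higgs boson have different spins.

\subsection{Decay rates and $CP$ asymmetry}
There are four heavy states $\sigma$ with momentum $k$ and energy $E$: the
sneutrino $\sN$, its antiparticle, and the two helicity states of the
neutrino. For each flavour, each state has a decay channel with lepton
number $+1$ and one with lepton number $-1$. In appendix \ref{appA} we
deduce from eq.~(\ref{factor}) that their rates, and the $CP$ odd part of
their difference, are
\begin{equation}
\Gamma^\pm_{\sigma\alpha}=\frac{|\lambda_\alpha|^2}{E}\,a_\sigma^\pm\;,
\qquad
\Gamma^{CP}_{\sigma\alpha}=\frac{6I_\alpha}{M_1E}\,a_\sigma^+a_\sigma^-\;.
\label{rates}
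\end{equation}
The $a_\sigma^\pm$ are thermal spectral functions of the components of
$O$. They include all scatterings, three-body decays and virtual
corrections of order $g^2$. The functions $a^+$ and $a^-$ are interchanged
between $\sN$ and $\sN^\dagger$, and between the two helicities.
Eq.~(\ref{rates}) holds wherever no resummation is needed, i.e.\ for
$gT\ll M_1$.

For $T\ll M_1$ all these functions coincide. In appendix \ref{appB} we
find $a^\pm_\sigma=M_1^2\cR/8\pi$, with
\begin{equation}
\cR=1+\frac{3}{16\pi^2}\big(g_1^2+3g_2^2-3y_t^2\big)
-\frac{1}{6z^2}\Big(g_1^2+3g_2^2+\frac32y_t^2\Big)
+\mathcal O\Big(\frac{g^2}{z^4},\,g^3\Big)\;,\label{R}
\end{equation}
up to terms which are exponentially small in $z$. The width at rest and
the $CP$ asymmetry of each of the four states are therefore
\begin{equation}
\Gamma=\cR\,\Gamma_0\;,\qquad\ve_\alpha=\cR\,\ve^0_\alpha\;.\label{common}
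\end{equation}
No infrared regulator appears. The Davidson--Ibarra bound \cite{di} on the
total asymmetry is multiplied by the same factor $\cR$.

The scale dependence provides a check of the factorization. By
eq.~(\ref{Rvac}), the product $\kappa\cR$ in $\ve_\alpha$ is independent
of $\bar\mu$ only if $16\pi^2\,\dd\ln\kappa/\dd\ln\bar\mu
=6y_t^2-6g_2^2-2g_1^2$. This is the known running of $\kappa$ in the MSSM
\cite{rgk}.

\subsection{The MSSM plasma}
We also need the response of the plasma to chemical potentials. Let the
chiral multiplet $i$ have $d_i$ gauge components, hypercharge $\cY_i$ and
quadratic Casimirs $c_{ai}$, with $c_{1i}=\cY_i^2$. Put
$\bar g_i^2=\sum_ag_a^2c_{ai}$. Further, put $y_i^2=6y_t^2/d_i$ for
$i=H_2,Q_3,U_3^c$, and $y_i=0$ otherwise. The thermal scalar masses and
the Debye masses are \cite{ce}
\begin{equation}
m_i^2=\Big(\frac{\bar g_i^2}{2}+\frac{y_i^2}{4}\Big)T^2\;,\qquad
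m_{Da}^2=\Big(\frac{11}2,\frac92,\frac92\Big)_a\,g_a^2T^2\;.\label{masses}
\end{equation}
Gauginos carry a chemical potential $\mg$ \cite{fong}. If a scalar has
chemical potential $\mu_i$, its fermionic partner has $\mu_i-\mg$. With
$d_a=(1,3,8)$ the quadratic part of the pressure is
\begin{equation}
P^{(2)}=\frac12\sum_id_i\Big[\chi_i^b\mu_i^2+\chi_i^f(\mu_i-\mg)^2\Big]
+\frac12\sum_ad_a\chi_a\mg^2\;.\label{P2}
\end{equation}
Through order $g^2$ we obtain in appendix \ref{appC}
\begin{align}
\chi_i^f&=\frac{T^2}6-\frac{m_i^2}{4\pi^2}\;,\qquad\qquad
\chi_a=\frac{T^2}6-\frac{m_{Da}^2}{8\pi^2}\;,\label{chif}\\
\chi_i^b&=\frac{T^2}3-\frac{m_iT}{2\pi}+\frac{m_i^2}{4\pi^2}
+\frac{T^2}{16\pi^2}\Bigg\{\sum_ag_a^2c_{ai}\bigg[\frac{m_{Da}}{m_i}
+4\ln\Big(1+\frac{m_{Da}}{2m_i}\Big)\bigg]\nonumber\\
&\hspace{4.5cm}+y_i^2\,\frac{m_j+m_k}{m_i}
+\frac{g_1^2\cY_i}{m_i}\sum_ld_l\cY_lm_l\Bigg\}\;.\label{chib}
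\end{align}
Here $j$ and $k$ are the two partners of $i$ in the top coupling. The term
of order $g$ is the familiar effect of a scalar mass \cite{cgt,bl}. It is
important here because every matter multiplet contains a scalar.

At the same order the entropy and energy densities are those of an ideal
gas with
\begin{equation}
g_{\rm eff}=\frac{915}{4}\,(1-\delta)\;,\qquad
\delta=\frac{3}{488\pi^2}\big(33g_1^2+69g_2^2+168g_3^2+18y_t^2\big)
\label{geff}
\end{equation}
degrees of freedom.

Let $n_\alpha$ be the density of $B/3-L_\alpha$, and let
$\nu_\alpha=\mu_{L_\alpha}+\mu_{H_2}-\mg$ be the chemical potential of
$\psi_\alpha$. If all other conserved charges vanish, eq.~(\ref{P2}) and
the equilibrium conditions give
\begin{equation}
\nu_\alpha=-\frac1{T^2}\sum_\beta C_{\alpha\beta}\,n_\beta\;.\label{C}
\end{equation}
The positive symmetric matrix $C$ is constructed in appendix \ref{appD}.

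\section{Results\label{results}}
\subsection{The kinetic equations}
The decay channels of the state $\sigma$ have chemical potentials
$\mu^\pm_{\sigma\alpha}=\pm\nu_\alpha+q_\sigma\mg$, where $q_\sigma=1,-1$
for $\sN,\sN^\dagger$ and $q_\sigma=0$ for the neutrino. Write the
occupation numbers as $f_\sigma=f_\sigma^{\rm eq}+\delta f_\sigma$, and
let $f'_\sigma=-\partial f_\sigma^{\rm eq}/\partial E$. To first order in
the $CP$ violation,
\begin{align}
(\partial_t-Hk\partial_k)f_\sigma&=-\sum_{\alpha,\pm}
\Gamma^\pm_{\sigma\alpha}\big(\delta f_\sigma
-f'_\sigma\mu^\pm_{\sigma\alpha}\big)\;,\label{kinf}\\
(\partial_t+3H)n_\alpha&=-\sum_\sigma\int\!\frac{\dd^3k}{(2\pi)^3}
\bigg[\sum_\pm\pm\Gamma^\pm_{\sigma\alpha}
\big(\delta f_\sigma-f'_\sigma\mu^\pm_{\sigma\alpha}\big)
+\Gamma^{CP}_{\sigma\alpha}\,\delta f_\sigma\bigg]\;,\label{kinn}
\end{align}
where $H$ is the Hubble rate. These equations replace the network of
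ref.~\cite{plu}. They need no subtraction of on-shell states and do not
assume kinetic equilibrium of the heavy particles.

Strong wash-out means $K=\Gamma_0/H(T=M_1)\gg1$. The heavy particles then
stay close to equilibrium. Up to relative corrections of order $1/(Kz)$,
the left-hand side of eq.~(\ref{kinf}) can be evaluated with
$f_\sigma^{\rm eq}$, which gives $-HM_1^2f'_\sigma/E$. With
$\bar\nu=\sum_\alpha p_\alpha\nu_\alpha$ it follows that
\begin{equation}
\delta f_\sigma=f'_\sigma\bigg[q_\sigma\mg
+\frac{a_\sigma^+-a_\sigma^-}{a_\sigma^++a_\sigma^-}\,\bar\nu
+\frac{HM_1^2}{|\lambda|^2(a_\sigma^++a_\sigma^-)}\bigg]\;.
\end{equation}
We insert this into eq.~(\ref{kinn}). The gaugino potential drops out. The
last term cancels from the $CP$ even part in the sum over $\sigma$, and it
is the only term to be kept in the $CP$ odd part. Using
$4a^+a^-=(a^++a^-)^2-(a^+-a^-)^2$ we get
\begin{equation}
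(\partial_t+3H)n_\alpha=|\lambda_\alpha|^2\Big[
\mathcal A\,(\nu_\alpha-\nu_\alpha^*)-\mathcal B\,(\bar\nu-\nu_\alpha^*)
\Big]\;,\qquad
\nu_\alpha^*=\frac{\ve^0_\alpha M_1H}{p_\alpha\Gamma_0}\;,\label{relax}
\end{equation}
where
\begin{equation}
\{\mathcal A,\mathcal B\}=\sum_\sigma\int\!\frac{\dd^3k}{(2\pi)^3}
\frac{f'_\sigma}{E}\bigg\{a_\sigma^++a_\sigma^-\,,\;
\frac{(a_\sigma^+-a_\sigma^-)^2}{a_\sigma^++a_\sigma^-}\bigg\}\;.
\end{equation}

The spectral functions have cancelled from $\nu^*_\alpha$, which involves
only the lowest order quantities (\ref{tree}) and the Hubble rate. For a
single flavour the right-hand side of eq.~(\ref{relax}) vanishes exactly
at $\nu=\nu^*$. Thus, at given $H$, the stationary chemical potential is
changed neither by quantum statistics nor by any radiative or thermal
correction of order $g^2$.

For several flavours the same is true up to the term $\mathcal B$, which
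is quadratic in $a^+-a^-$. Through order $g^2$ the ratio
$\mathcal B/\mathcal A$ is exponentially small for $z\gg1$, and we drop
it. In terms of $Y_\alpha=n_\alpha/s$, eq.~(\ref{relax}) becomes
\begin{equation}
\frac{\dd Y_\alpha}{\dd z}=-h(z)\bigg[\sum_\beta W_{\alpha\beta}Y_\beta
+\frac{T^3}{s}\,\frac{\ve^0_\alpha}{z}\bigg]\;,\qquad
W_{\alpha\beta}=Kp_\alpha C_{\alpha\beta}\;,\label{ode}
\end{equation}
with
\begin{equation}
h(z)=\frac{|\lambda|^2\mathcal A\,z}{\Gamma_0T^2}
=\frac2{\pi^2}\,\cR(z)\,z^3\,{\rm K}_1(z)\;.
\end{equation}
Here ${\rm K}_1$ is a modified Bessel function.

\subsection{The generated asymmetry}
Flavours with $\lambda_\alpha=0$ acquire no asymmetry and can be omitted.
The matrix $W$ is then similar to a positive symmetric matrix, and we
assume that all its eigenvalues are large. The vector
$V=Y+(T^3/s)W^{-1}\ve^0/z$ obeys
$V'=-hWV-(T^3/s)W^{-1}\ve^0/z^2$. Integrating this equation gives our main
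result,
\begin{equation}
\boxed{\;Y_{B-L}=-\frac{45}{2\pi^2g_{\rm eff}}\sum_{\alpha,\beta}
\big[\Phi(W)\,W^{-1}\big]_{\alpha\beta}\;\ve^0_\beta\;}\label{main}
\end{equation}
with
\begin{equation}
\Phi(w)=\int_{z_0}^\infty\frac{\dd z}{z^2}\,{\rm e}^{-w\,\tau(z)}\;,
\qquad\tau(z)=\int_z^\infty\!\dd z'\,h(z')\;.
\end{equation}
The dependence on the starting point $z_0\sim1$ and on the initial
asymmetry is exponentially small in $w$. The corrections of order $g$ and
$g^2$ enter in three places: through $C$, through $g_{\rm eff}$, which
also determines $H$ and hence $K$, and through $\cR$.

The function $\Phi$ can be evaluated around the freeze-out point, in the
spirit of ref.~\cite{ped}. A partial integration gives
$\Phi=\int\dd t\,{\rm e}^{-t}/z(t)$ with $t=w\tau(z)$. With this weight
$\ln t$ has mean $-\gamma_{\rm E}$ and variance $\pi^2/6$. We define $z_f$
by $w\tau(z_f)={\rm e}^{-\gamma_{\rm E}}$, put $\eta=h/\tau$, and expand
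$1/z$ in $\ln t$:
\begin{equation}
\Phi(w)=\frac1{z_f}\bigg[1+\frac{\pi^2}{12}
\Big(\frac{2}{\eta^2z^2}+\frac{\eta'}{\eta^3z}\Big)_{z=z_f}
+\mathcal O(z_f^{-3})\bigg]\;.\label{Phi}
\end{equation}
For $\cR=1$ one has
$\tau\simeq0.254\,z^{5/2}{\rm e}^{-z}(1+2.9/z+4.2/z^2)$.

Since $z_f\sim\ln K$, the terms that we dropped as exponentially small in
$z$ are suppressed by inverse powers of $K$. The other relative errors of
eq.~(\ref{main}) are of order $g^3$, $M_1/M_2$ and $g^2/z_f^4$. By
eq.~(\ref{relax}), the last of these can only shift $z_f$.

\subsection{Size of the corrections\label{size}}
The following numbers are evaluations of the closed formulae above. We
have not integrated the kinetic equations numerically. As representative
couplings for $M_1\simeq2\cdot10^{10}\,$GeV and $\tan\beta\simeq10$ we
take
\begin{equation}
g_1^2=0.19\;,\quad g_2^2=0.45\;,\quad g_3^2=0.66\;,\quad y_t^2=0.42\;.
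\label{coupl}
\end{equation}
Then $\cR=1.005-0.36/z^2$ and $\delta=0.097$. The gauge and top
contributions to the vacuum part of $\cR$ nearly cancel. All scatterings
and virtual corrections together thus change the rates by less than one
per cent at freeze-out.

The susceptibilities matter more. For a lepton doublet, $\chi^b+\chi^f$
falls to $0.86$ of its free value at order $g$ and recovers to $0.89$ at
order $g^2$. For a light quark doublet the two numbers are $0.75$ and
$0.83$.

At $T\sim3\cdot10^9\,$GeV the sphalerons and the Yukawa interactions of
the second and third generation are in equilibrium. In the basis
$e,\mu,\tau$ appendix \ref{appD} gives, at leading order (LO) and through
order $g^2$,
\begin{equation}
C_{\rm LO}=\begin{pmatrix}1.025&0.102&0.102\\0.102&0.847&0.181\\
0.102&0.181&0.847\end{pmatrix},\qquad
C=\begin{pmatrix}1.167&0.135&0.135\\0.135&0.964&0.225\\
0.135&0.225&0.964\end{pmatrix}.\label{Cnum}
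\end{equation}
The first matrix corresponds to the treatment of ref.~\cite{fong}.

Each column sum of $C^{-1}$ is $0.85$ times its leading order value. If
all three flavours are washed out very strongly, $\Phi(W)$ becomes
proportional to the unit matrix. The contribution of each flavour to
$Y_{B-L}$ is then multiplied by
\begin{equation}
0.85\,(1-\delta)^{-1/2}\simeq0.90\;.
\end{equation}

If $N$ couples only to the $\mu$ or only to the $\tau$ flavour, $W$
reduces to the number $w=KC_{\tau\tau}$. For $\sin\beta\simeq1$ one has
$K=\mt/(0.78\,{\rm meV}\sqrt{1-\delta})$, and eqs.~(\ref{main}) and
(\ref{Phi}) give
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
$\mt$ & order & $w$ & $z_f$ & $\Phi$ & $-Y_{B-L}/\ve^0$\\\hline
$0.01\,$eV & LO & $10.8$ & $6.8$ & $0.160$ & $1.47\cdot10^{-4}$\\
 & $g^2$ & $13.0$ & $7.1$ & $0.153$ & $1.30\cdot10^{-4}$\\\hline
$0.05\,$eV & LO & $54$ & $9.0$ & $0.115$ & $2.12\cdot10^{-5}$\\
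 & $g^2$ & $65$ & $9.3$ & $0.112$ & $1.91\cdot10^{-5}$
\end{tabular}
\end{center}
The asymmetry is reduced by $12\%$ and $10\%$, respectively.

Thermal perturbation theory converges slowly, so the terms of order $g^3$
need not be negligible. One of them is the ring contribution to the
pressure, $T(2\sum_id_im_i^3+\sum_ad_am_{Da}^3)/12\pi$. It almost cancels
$\delta$, and taken alone it would lower the asymmetry by a further $4$ to
$5\%$. We regard this as an estimate of the truncation error, not as a
bound.

For $\mt=0.01\,$eV and $|\ve^0|=10^{-6}$, ref.~\cite{plu} found a total
asymmetry of $1.2\cdot10^{-11}$, whereas we find $1.3\cdot10^{-10}$. Most
of this difference is already present in our leading order value and
reflects earlier improvements \cite{giu,fong,bw}. The present calculation
shows that the logarithms of the regulator mass in the (s)top scatterings
of ref.~\cite{plu}, which are about $33$ there, are absent from the
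complete result.

\section{SO(10) unification and the heavy neutrino mass\label{so10}}
In ref.~\cite{plu} the Dirac and Majorana masses follow the hierarchy of
the up-type quarks, and the mixing matrix has the Wolfenstein form. If all
coefficients of order one are set to unity and the phases are maximal,
this ansatz gives
\begin{equation}
\mt\simeq m_{\nu_2}\;,\qquad
\ve^0=-\frac{3}{16\pi}\frac{M_1m_{\nu_3}}{v_2^2}\;.
\end{equation}
Oscillation data now point to $m_{\nu_2}\simeq0.01\,$eV and
$m_{\nu_3}\simeq0.05\,$eV, which we adopt as the masses at the scale
$M_1$. Then $K\simeq13$, so the ansatz lies in the strong wash-out regime.

As the counterpart of the one-flavour treatment of ref.~\cite{plu}, we let
$N$ couple to the $\tau$ flavour alone. This is an illustration and not a
fit to the measured mixing angles. For heavy superpartners
$Y_B=\frac{28}{79}Y_{B-L}$, up to corrections of a few per cent which
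arise at the electroweak scale \cite{bs1,benso}. Eq.~(\ref{obs}) and the
table above require $|\ve^0|=1.9\cdot10^{-6}$. Allowing for smaller
phases, we obtain
\begin{equation}
M_1\gtrsim1.9\cdot10^{10}\,{\rm GeV}\;,
\end{equation}
compared with $1.7\cdot10^{10}\,$GeV at leading order. This value is
consistent with the couplings and spectator processes assumed in section
\ref{size}.

In present SO(10)-inspired models the asymmetry is usually produced by the
second right-handed neutrino \cite{dbrf,dbh}. Our formulae apply to that
production stage, with $\kappa$ generated by the third neutrino, provided
that its wash-out is strong and the lightest neutrino is still decoupled.

\section{Conclusions}
We have computed the asymmetry generated by supersymmetric leptogenesis
through order $g^2$, for hierarchical heavy neutrinos and strong wash-out.
Because leptons and Higgs fields belong to multiplets of the same kind,
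the $CP$ violating correlator factorizes. The width and the $CP$ asymmetry
receive the same factor (\ref{R}), and the stationary lepton chemical
potential is not corrected.

The corrections to the rates therefore only move the freeze-out point. The
numerically relevant effects come from the equilibrium properties of the
plasma, eqs.~(\ref{chif})--(\ref{geff}). They lower the asymmetry by about
$10\%$, with an estimated truncation error of $5\%$.

Reducing this error requires the susceptibilities at order $g^3$. The weak
wash-out regime depends on neutrino production at $T\gg M_1$, where
multiple soft scatterings have to be resummed. It is not covered by our
result.

\appendix
\numberwithin{equation}{section}
\section{Rates and spectral functions\label{appA}}
At orders $\lambda^2$ and $\lambda^2\kappa$ the heavy field enters through
one creation and one annihilation operator. The flow of lepton number into
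the plasma is therefore linear in $f_\sigma$. Its coefficient is the rate
at which the plasma absorbs lepton number from a classical plane wave of
$N$, normalized to one quantum. The constant term follows from detailed
balance. At order $\lambda^2$ the flow into a channel vanishes when
$f_\sigma$ is the equilibrium distribution with the chemical potential of
that channel. The $CP$ odd flow vanishes for $f_\sigma=f_\sigma^{\rm eq}$.
This gives the form of eqs.~(\ref{kinf}) and (\ref{kinn}).

The absorption rate is determined by real-time two- and three-point
functions. These are analytic continuations of the Euclidean functions
\cite{bs2}. By eq.~(\ref{factor}) we may thus compute it in a Gaussian
theory with the coupling $\kappa'=\frac32\kappa$.

After eliminating the auxiliary field of $N$, the relevant bosonic terms
are
\begin{equation}
\mathcal L=-M_1\lambda_\alpha^*\sN\phi_\alpha^\dagger
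+\lambda_\alpha\sN F_\alpha+\kappa'_{\alpha\beta}\phi_\alpha F_\beta
+{\rm h.c.}
\end{equation}
Let $G_\phi$ and $G_F$ be the retarded response functions of $\phi$ and
$F$ at the momentum $(E,k)$. There is no mixed response function, because
the two operators have different $R$ charges. In the Gaussian theory
\begin{equation}
\langle\phi\rangle=G_\phi\big(-M_1\lambda^*\sN
+\kappa'^*\langle F^\dagger\rangle\big)\;,\qquad
\langle F^\dagger\rangle=G_F\big(\lambda\sN+\kappa'\langle\phi\rangle\big)\;.
\end{equation}
The brackets are the total sources of the channels with lepton number $+1$
and $-1$. A source $J$ deposits $2|J|^2\,\im G$ quanta per unit time and
volume, and one quantum in the volume $V$ corresponds to
$|\sN|^2=1/(2EV)$. To first order in $\kappa'$ the channel rates are
therefore
\begin{equation}
\frac1E\big|u\lambda_\alpha^*-vG_-(\kappa'^*\lambda)_\alpha\big|^2\,\im G_+
\qquad\text{and}\qquad
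\frac1E\big|v\lambda_\alpha-uG_+(\kappa'\lambda^*)_\alpha\big|^2\,\im G_-\;,
\label{channels}
\end{equation}
with $(u,v,G_+,G_-)=(M_1,1,G_\phi,G_F)$. For $\sN^\dagger$ one finds the
same with $u\leftrightarrow v$ and $G_+\leftrightarrow G_-$.

The fermionic terms are $-\lambda_\alpha N\psi_\alpha
-\frac12\kappa'_{\alpha\beta}\psi_\alpha\psi_\beta+{\rm h.c.}$ In terms of
the retarded function $\Pi^\mu$ of $\psi$,
\begin{equation}
\langle\psi\rangle=-\sigma\!\cdot\!\Pi\,\big(\lambda^*N^\dagger
+\kappa'^*\langle\psi^\dagger\rangle\big)\;,\qquad
\langle\psi^\dagger\rangle=-\bar\sigma\!\cdot\!\Pi\,
\big(\lambda N+\kappa'\langle\psi\rangle\big)\;.
\end{equation}
The spatial part of $\Pi$ is parallel to the momentum, so these equations
are diagonal in helicity. The on-shell spinors have lengths
$\sqrt{E\pm k}$. For one helicity we again get eq.~(\ref{channels}), now
with
\begin{equation}
(u,v,G_+,G_-)=\big(\sqrt{E+k},\,\sqrt{E-k},\,\Pi^0-\Pi^\parallel,\,
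\Pi^0+\Pi^\parallel\big)\;.
\end{equation}
The other helicity follows by the same interchange as before.

In all four cases $uv=M_1$. We define $a^+=u^2\,\im G_+$ and
$a^-=v^2\,\im G_-$. The terms of order $\lambda^2$ in eq.~(\ref{channels})
are then $|\lambda_\alpha|^2a^\pm/E$. The $CP$ odd interference terms of
the two channels are
$\pm2M_1\,\im[\lambda_\alpha(\kappa'^*\lambda)_\alpha]\,
\im G_+\,\im G_-/E$. They cancel in the total width, as $CPT$ demands, and
their difference is $\Gamma^{CP}$ of eq.~(\ref{rates}). The real parts of
$G_\pm$ only give $CP$ even terms of relative order $\kappa M_1$, which we
neglect.

\section{The spectral functions for $T\ll M_1$\label{appB}}
\subsection{Vacuum part}
In vacuum, supersymmetry gives $\Pi^\mu=k^\mu G_\phi$ and $G_F=k^2G_\phi$,
where $k^\mu$ is the four-momentum. Hence $a^\pm=M_1^2\,\im G_\phi$ and
$\cR=8\pi\,\im G_\phi$. We compute $G_\phi$ at Euclidean momentum $Q$, in
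dimensional reduction with $d=4-2\epsilon$. The integrals needed are
\begin{align}
B_0(Q)&=\int_l\frac1{l^2(Q-l)^2}
=\frac{(\bar\mu^2/Q^2)^\epsilon}{16\pi^2}
\Big(\frac1\epsilon+2+\dots\Big)\;,\\
I(Q)&=\int_l\frac{B_0(l)}{l^2(Q-l)^2}
=\frac{(\bar\mu^2/Q^2)^{2\epsilon}}{(16\pi^2)^2}
\Big(\frac1{2\epsilon^2}+\frac5{2\epsilon}+\dots\Big)\;,
\end{align}
and the finite two-loop integral with five propagators,
$I_5=6\zeta(3)/[(16\pi^2)^2Q^2]$.

Let $\bar g^2=(g_1^2+3g_2^2)/4$. For each of the two isospin components
the one-loop term is $B_0$. In Feynman gauge the two-loop terms are
\begin{center}
\begin{tabular}{l|l}
gauge boson self-energies & $4\bar g^2I$\\
gaugino self-energies & $-4\bar g^2I$\\
top self-energy & $-3y_t^2I$\\
gauge boson exchange & $\bar g^2\,(4I-B_0^2-2Q^2I_5)$\\
$D$ term & $\bar g^2B_0^2$
\end{tabular}
\end{center}
The exchange diagram has been reduced with the identity
\begin{equation}
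(l+l')\cdot(l+l'-2Q)=l^2+l'^2+(l-Q)^2+(l'-Q)^2-(l-l')^2-2Q^2\;.
\end{equation}
The sum of all terms is
\begin{equation}
G_\phi=2\big[B_0-16\pi^2\gamma\,I-2\bar g^2Q^2I_5\big]\;,\qquad
\gamma=\frac{3y_t^2-4\bar g^2}{16\pi^2}\;.
\end{equation}
Here $\gamma=\dd\ln\lambda/\dd\ln\bar\mu$, and the bare coupling supplies
a factor $1+\gamma/\epsilon$. The term $Q^2I_5$ is a constant and has no
imaginary part. We continue to $Q^2=-M_1^2-{\rm i}0$ and put
$\ell=\ln(M_1^2/\bar\mu^2)$. This gives
\begin{equation}
\cR_{\rm vac}=\Big(1+\frac\gamma\epsilon\Big)\big[1+\epsilon(2-\ell)\big]
-\gamma\Big(\frac1\epsilon+5-2\ell\Big)\;\longrightarrow\;
1+\gamma\,(\ell-3)\;.\label{Rvac}
\end{equation}

As a check, the remaining local poles of $G_\phi$ are proportional to
$1/\epsilon+\gamma/(2\epsilon^2)-\gamma/(2\epsilon)$. They give the
anomalous dimension $2|\lambda|^2(1-\gamma)/16\pi^2$ for $N$, which agrees
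with the general two-loop formula \cite{mv}.

\subsection{Thermal part}
Power corrections to spectral functions come from the logarithms in the
operator product expansion, and these are fixed by anomalous dimensions
\cite{ch2}. The terms of order $T^2$ preserve supersymmetry by the
following argument of Caron-Huot \cite{ch1}. A violation requires an
expectation value for the supersymmetry variation of a gauge invariant
fermionic operator of dimension $3/2$. In the MSSM the only such operator
is the bino. Its variation contains the hypercharge $D$ term, whose
expectation value vanishes at leading order because $\sum_id_i\cY_i=0$. It
is therefore again sufficient to compute $G_\phi$.

The operators of dimension two are the scalar bilinears
$J_i=\varphi_i^\dagger\varphi_i$, with $\langle J_i\rangle=d_iT^2/12$. Up
to non-logarithmic terms of order $g^2$,
\begin{equation}
\delta G_\phi=\frac1{Q^2}\Big[\langle J_L+J_{H_2}\rangle
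+c\,\ln\frac{Q^2}{\bar\mu^2}\Big]\;.
\end{equation}
The product $|\lambda|^2\delta G_\phi$ does not depend on $\bar\mu$, so
that
\begin{equation}
c=\Big(\gamma+\frac12\frac{\dd}{\dd\ln\bar\mu}\Big)
\langle J_L+J_{H_2}\rangle\;.
\end{equation}
The sources of the $J_i$ are soft scalar masses. The $J_i$ therefore run
with minus the transposed matrix of the soft mass equations \cite{mv}.
The hypercharge trace terms cancel between $L$ and $H_2$, and what remains
is
\begin{equation}
16\pi^2\frac{\dd\langle J_L+J_{H_2}\rangle}{\dd\ln\bar\mu}
=-y_t^2\,\langle6J_{H_2}+2J_{Q_3}+4J_{U_3^c}\rangle=-3y_t^2T^2\;.
\end{equation}
With $\langle J_L+J_{H_2}\rangle=T^2/3$ we get
$c=-(4\bar g^2+\frac32y_t^2)T^2/48\pi^2$. Since
$\im\,\delta G_\phi=\pi c/M_1^2$, the correction to $\cR$ is
$8\pi^2c/M_1^2$. Together with eq.~(\ref{Rvac}) this gives eq.~(\ref{R}).

Applied to the Standard Model, the same steps reproduce the known relative
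correction $-\lambda_HT^2/M_1^2$, where $\lambda_H$ is the Higgs
self-coupling \cite{ls}.

\section{Susceptibilities\label{appC}}
We follow the method of ref.~\cite{bs1} and split the grand potential
density $\Omega=-P$ into contributions from the momentum scales $T$ and
$gT$. The constant mode of the temporal hypercharge field is absorbed into
the $\mu_i$ and fixed by neutrality. Only one-particle irreducible
diagrams are then needed.

\subsection{Hard modes}
The one-loop terms give $\chi^b=T^2/3$ and $\chi^f=\chi_a=T^2/6$. The
massless two-loop diagrams reduce to products of the bosonic and fermionic
tadpoles
\begin{equation}
b(\mu)=\frac{T^2}{12}-\frac{\mu^2}{8\pi^2}\;,\qquad
f(\mu)=\frac{T^2}{24}+\frac{\mu^2}{8\pi^2}\;.
\end{equation}
Write $b_i=b(\mu_i)$, $f_i=f(\mu_i-\mg)$, $b_V=b(0)$ and $f_V=f(\mg)$. In
units of $d_i\bar g_i^2$, the multiplet $i$ contributes the following
terms to $\Omega$:
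\begin{center}
\begin{tabular}{l|l}
scalar and gauge boson & $2b_ib_V+\frac12b_i^2$\\
$D$ term & $\frac12b_i^2$\\
fermion and gauge boson & $2f_ib_V+f_i^2$\\
gaugino coupling & $2(b_if_i+b_if_V+f_if_V)$
\end{tabular}
\end{center}
The further hypercharge $D$ term $\frac12g_1^2(\sum_id_i\cY_ib_i)^2$ is of
fourth order in the chemical potentials. The vector multiplets give
$g_a^2d_aN_a(b_V^2+2b_Vf_V+f_V^2)$, with $N_a=(0,2,3)$. For each of the
three pairs $(i,j)$ out of $H_2,Q_3,U_3^c$, the top coupling gives
$6y_t^2b_ib_j$ from the scalar potential and
$6y_t^2(b_if_j+f_ib_j+f_if_j)$ from the Yukawa vertices.

Everything depends only on the sums $X=b+f$:
\begin{equation}
\Omega_2=\sum_ag_a^2d_aN_aX_V^2
+\sum_id_i\bar g_i^2\,(X_i^2+2X_iX_V)+6y_t^2\sum_{(i,j)}X_iX_j\;.
\label{hard}
\end{equation}
At zero chemical potential all $X$ equal $T^2/8$, and
\begin{equation}
\frac{\partial\Omega_2}{\partial X_i}=d_im_i^2\;,\qquad
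\frac{\partial\Omega_2}{\partial X_V}=\frac12\sum_ad_am_{Da}^2\;,
\end{equation}
with the masses (\ref{masses}). The shifts
$\delta X_i=[(\mu_i-\mg)^2-\mu_i^2]/8\pi^2$ and $\delta X_V=\mg^2/8\pi^2$
then give the terms proportional to squared masses in eqs.~(\ref{chif})
and (\ref{chib}).

The value of $\Omega_2$ at zero chemical potential is
$(33g_1^2+69g_2^2+168g_3^2+18y_t^2)T^4/64$. Dividing by the free pressure
$\frac{915}{4}\pi^2T^4/90$ yields $\delta$ in eq.~(\ref{geff}). For
$\mathcal N=4$ Yang--Mills theory the same calculation gives the known
value $\delta=3g^2N_c/2\pi^2$ \cite{ft}.

\subsection{Soft modes}
The static scalar modes have the squared masses
$\hat m_i^2=m_i^2-\mu_i^2$. They couple to the temporal gauge fields
through $\varphi^\dagger(g^2A_0^2+2{\rm i}g\mu_iA_0)\varphi$. In three
dimensions the tadpole of mass $m$ is $-m/4\pi$. The sunset integral is
$S(x)/16\pi^2$, where $x$ is the sum of its three masses and
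\begin{equation}
S(x)=\frac1{4\epsilon}+\ln\frac{\bar\mu}{x}+\frac12\;.
\end{equation}
Through two loops the terms which depend on the $\mu_i$ are
\begin{align}
\Omega_{\rm soft}={}&-\frac T{6\pi}\sum_id_i\hat m_i^3
+\frac{T^2}{16\pi^2}\bigg\{6y_t^2\sum_{(i,j)}\hat m_i\hat m_j
+\frac{g_1^2}2\Big(\sum_id_i\cY_i\hat m_i\Big)^2
+\frac12\sum_id_i\bar g_i^2\hat m_i^2\nonumber\\
&+\sum_{i,a}d_ig_a^2c_{ai}\Big[\tfrac12\hat m_i^2
+2\hat m_i^2S(2\hat m_i)+\hat m_im_{Da}
+2\mu_i^2S(2\hat m_i+m_{Da})\Big]\bigg\}\;.
\end{align}
The two-loop terms of the first line come from the $F$ and $D$ term
potentials. In the square bracket the first two terms are due to the
spatial gauge fields. The third is the $A_0$ seagull and the fourth is
$A_0$ exchange.

In the term of order $\mu_i^2$ the poles cancel, and the square bracket
gives
\begin{equation}
-\frac{\mu_i^2}{2}\bigg[\frac{m_{Da}}{m_i}-1
+4\ln\Big(1+\frac{m_{Da}}{2m_i}\Big)\bigg]\;.
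\end{equation}
This agrees with the result for the Standard Model Higgs doublet,
eqs.~(6.6) and (6.7) of ref.~\cite{bs1}. In the MSSM the $-1$ is cancelled
by the last term of the first line. Expanding the other terms with
$\hat m_i\simeq m_i-\mu_i^2/2m_i$ completes eq.~(\ref{chib}). Corrections
to the parameters of the three-dimensional theory first contribute at
order $g^3$.

\section{Spectator processes\label{appD}}
We collect the multiplets with a common chemical potential into groups
$G$. In the regime of section \ref{size} these are the three quark
doublets $Q$, the singlets $U=\{c^c,t^c\}$, $D=\{s^c,b^c\}$, $u^c$ and
$d^c$, and each of $L_\alpha$, $E^c_\alpha$, $H_1$, $H_2$. Define
\begin{equation}
\xi_G=\sum_{i\in G}d_i(\chi_i^b+\chi_i^f)\;,\quad
r_G=\frac1{\xi_G}\sum_{i\in G}d_i\chi_i^f\;,\quad
\Xi=\sum_G\xi_Gr_G(1-r_G)+\sum_ad_a\chi_a\;.
\end{equation}
With $n_G=\partial P/\partial\mu_G$ and $n_R=\partial P/\partial\mg$, the
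Legendre transform of eq.~(\ref{P2}) is
\begin{equation}
\mathcal F=\sum_G\frac{n_G^2}{2\xi_G}
+\frac1{2\Xi}\Big(n_R+\sum_Gr_Gn_G\Big)^2\;.\label{F}
\end{equation}

Let $x_u,x_d,x_\mu,x_\tau$ be the net numbers of Yukawa reactions per
volume, with $x_e=0$. Let $x_3$ and $x_2$ count the strong and weak
sphaleron transitions, which also involve gauginos and higgsinos. The
charge stored in the heavy sneutrinos is exponentially small in $z$.
Starting from a symmetric plasma, the densities are
\begin{equation}
\begin{aligned}
n_Q&=x_u+x_d+6x_3+9x_2\;,& n_{u^c}&=n_{d^c}=x_3\;,\\
n_U&=x_u+2x_3\;,& n_D&=x_d+2x_3\;,\\
n_{L_\alpha}&=-n_\alpha+x_\alpha+x_2\;,& n_{E^c_\alpha}&=x_\alpha\;,\\
n_{H_2}&=-\textstyle\sum_\alpha n_\alpha+x_u+x_2\;,&
n_{H_1}&=x_d+x_\mu+x_\tau+x_2\;,
\end{aligned}
\end{equation}
and
\begin{equation}
n_R=-\sum_\alpha n_\alpha-2(x_u+x_d+x_\mu+x_\tau)-6x_3-10x_2\;.
\end{equation}
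All conservation laws, including hypercharge neutrality, are built into
this parametrization. Chemical equilibrium is the minimum of $\mathcal F$
with respect to the six $x$. At the minimum
$\nu_\alpha=-\partial\mathcal F/\partial n_\alpha$, so that
\begin{equation}
\min_x\mathcal F=\frac1{2T^2}\sum_{\alpha,\beta}
C_{\alpha\beta}\,n_\alpha n_\beta\;.
\end{equation}
Other temperature regimes differ only in the list of groups and reactions.

At leading order $\xi_G=\frac12T^2\sum_{i\in G}d_i$, $r_G=1/3$ and
$\Xi=67T^2/9$. Through order $g^2$ the couplings (\ref{coupl}) give
$\Xi=6.423\,T^2$ and
\begin{center}
\begin{tabular}{c|cccccccc}
$G$&$Q$&$U$&$u^c$&$D$&$d^c$&$L_\alpha,H_1$&$E^c_\alpha$&$H_2$\\\hline
$\xi_G/T^2$&7.403&2.491&1.270&2.558&1.279&0.894&0.459&0.833\\
$r_G$&0.365&0.366&0.365&0.364&0.364&0.362&0.358&0.369
\end{tabular}
\end{center}
Minimizing eq.~(\ref{F}) with these two sets of coefficients gives the
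matrices (\ref{Cnum}).

\end{document}
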